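# Local Density Approximation for Interacting Bosons in a Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the local density approximation (LDA) from the many-body Hamiltonian for bosons with a repulsive interaction, hard spheres included. For a dilute gas it holds in every cell that is large compared with the healing length and across which the trap is nearly constant. The error is uniform in the temperature through the transition, and is independent of the number of atoms and of the potential elsewhere. This proves the Chou–Yang–Yu relation $V+4\pi a\hbar^2\rho/m=\text{const}$, for cell averages, throughout the Thomas–Fermi regime. The proof rests on a comparison inequality that is valid at any density.

Density profiles of trapped Bose gases are commonly computed by treating each small cell of the trap as a uniform gas. In this way Chou, Yang and Yu [1], following Oliva [2], predicted a linear relation between the trap potential and the density inside the condensate, their Eq. (14'). They justified the approximation only for noninteracting atoms in a harmonic trap. We shall justify it for interacting atoms in a general trap. The main results are (14), which holds at any density, and (24)–(26), which hold for the dilute gas.

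We put $\hbar=2m=k=1$ and $\beta=1/T$. The Hamiltonian is
$$H=\sum_i\big[-\nabla_i^2+V(x_i)\big]+\sum_{i<j}v(|x_i-x_j|).\tag{1}$$
The interaction takes values in $[0,\infty]$, vanishes for $r>b$, and obeys $v\ge v_0>0$ for $r\le b_0$, where $0<b_0\le b$. Its scattering length is $a\le b$. The trap $V\ge0$ is locally bounded and tends to infinity, with $\int e^{-tV}<\infty$ for all $t>0$.

We consider the grand canonical state with chemical potential $\mu$. Its one-body density matrix is $D(x,y)$ and its density is $\rho(x)$. We write $u=\mu-V$ and $g=8\pi a$. The relevant lengths are
$$a,\qquad \lambda=(4\pi\beta)^{1/2},\qquad \xi=(g\rho_1)^{-1/2},\qquad L_2=(2/\omega)^{1/2}.\tag{2}$$
Here $\xi$ is the healing length at a reference density $\rho_1$, and $L_2$ refers to the harmonic trap $V=\omega^2x^2/4$. A bar denotes the average over a ball $B_R$ of radius $R$, and $B_{2R}$ is the concentric ball. Positive constants $C,c$ depend only on $v$ unless otherwise stated.

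## 1. The uniform gas and the LDA

Put the same atoms in a periodic box of side $L$, with no trap. As $L\to\infty$ the free energy per volume tends to a convex function $f(\rho)$, and the pressure at chemical potential $\nu$ tends to its Legendre transform $p(\nu)$ [3]. Let $\sigma(\nu)$ be the upper limit of the density. It lies between the left and right derivatives of $p$, and therefore minimizes $f(\rho)-\nu\rho$.

For the ideal gas, $\sigma_{\rm id}(\nu)=\lambda^{-3}\sum_{j\ge1}j^{-3/2}e^{j\beta\nu}$, and the saturated density is $\rho_0=\sigma_{\rm id}(0)$. The first-order free energy [4] is
$$f_1(\rho)=f_{\rm id}(\rho)+\tfrac12g\big(2\rho^2-[\rho-\rho_0]_+^2\big).\tag{3}$$
It satisfies $f_1''\ge g$. The solution $n(\nu)$ of $f_1'(n)=\nu$ is given by
$$n=\sigma_{\rm id}(\nu-2gn)\quad(\nu\le2g\rho_0),\qquad n=\nu/g-\rho_0\quad(\nu\ge2g\rho_0).\tag{4}$$
In both cases $\nu\le2gn$ and $n'\le1/g$. The LDA of [1] is the assertion $\rho(x)\approx n(u(x))$. In the condensed region it reads
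$$V+g\rho=\mu-g\rho_0,\tag{5}$$
which is Eq. (14') of that paper.

We shall need one property of $n$. If $\rho_1\ge\max\{\rho_0,n(\nu)\}$ and $E=g\rho_1+|\nu|$, then
$$|n(\nu+\delta)-n(\nu)|\le4\rho_1|\delta|/E\qquad(|\delta|\le E/2).\tag{6}$$
For $|\nu|\le3g\rho_1$ this follows from $n'\le1/g$. Otherwise $\nu<-3E/4$, so that every $\nu'$ involved is below $-E/4$. Convexity of $\sigma_{\rm id}$ then gives $n'(\nu')\le\sigma_{\rm id}'(\nu')\le\rho_0/|\nu'|$, and (6) follows.

Earlier rigorous work covers several limits. Marchioro and Presutti [5] stretch the trap to infinite width with everything else fixed. Lieb, Seiringer and Yngvason [6] obtain the Gross–Pitaevskii and Thomas–Fermi profiles at $T=0$. For $T>0$, Deuchert, Seiringer and Yngvason [7] treat bounded $Na/L_2$, and Deuchert and Seiringer [8] treat weak interactions in a mean-field scaling. Error bounds are also known for the LDA to the total energy at a prescribed density [9]. These arguments proceed from the energy or free energy of the whole system. The argument below works in one cell.

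## 2. Comparison of a cell with the uniform gas, any density

The plan is to exchange the contents of a cell of the trap with those of the same cell in a uniform gas. Since both gases are in equilibrium, the exchange cannot lower their free energy. We shall arrange that its cost is only a surface term.

Let $\Omega$ be a bounded open set, let $\nu$ be real, and write $\sigma=\sigma(\nu)$. For $q>0$ let $\Sigma$ be the set of points at distance less than $q^{-1}+4b$ from $\partial\Omega$. Suppose that $|\nu-u|\le d$ on $\Sigma$ and that
$$q^2\ge d+b\sigma\big[1+b^2(T+\nu_++d)\big]+T(b/\lambda)^{3/2}.\tag{7}$$

Consider three kinds of bosons, with no interaction between different kinds:

- Kind 1 is the trapped gas.
- Kind 2 is the uniform gas at chemical potential $\nu$, in a large periodic box containing $\Omega\cup\Sigma$. Until the last step $\sigma$ denotes its density at finite $L$.
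- Kind 3 is an ideal gas in $\Sigma$, with Dirichlet walls and chemical potential $-\kappa\le0$.

The Dirichlet heat kernel is smaller than the free one. Hence the grand potential of kind 3 satisfies
$$G_3\ge-\zeta(5/2)\,T\lambda^{-3}e^{-\beta\kappa}|\Sigma|.\tag{8}$$
Let $\mathcal K$ be the total Hamiltonian, including the chemical potentials. Start with kinds 1 and 2 in their Gibbs states and kind 3 empty. An isometry leaves the entropy unchanged. By the Gibbs variational principle, the change in $\langle\mathcal K\rangle$ that it produces obeys
$$\delta\langle\mathcal K\rangle\ge G_3.\tag{9}$$

We regard the kind as an internal state $|1\rangle,|2\rangle,|3\rangle$ of a single species of boson. Define
$$\theta(x)=\tfrac\pi2\min\{1,\ q\,{\rm dist}(x,\Omega^c)\},\qquad S=\{0<\theta<\pi/2\}.$$
The isometry consists of two steps.

*First step.* This clears away the pairs that would collide during the exchange. For an atom of kind 2 at $y$, let $t$ be the larger of its distance to $S$ and its distance to the nearest atom of kind 1. Make the replacement
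$$|2\rangle\to\cos\varphi\,|2\rangle+\sin\varphi\,|3\rangle,\qquad \varphi=\tfrac\pi2\min\{1,[2-t/b]_+\}.\tag{10}$$
Doing this for every atom of kind 2 preserves inner products and Bose symmetry. It cannot increase the interaction energy.

Each factor in (10) is a real unit vector and is orthogonal to its own derivative. All cross terms in the kinetic energy therefore vanish. The kinetic energy increases by $\langle\sum|\nabla\varphi|^2\rangle$, where the gradient is taken in all coordinates. Since $|\nabla t|^2\le2$, the increase is at most
$$\pi^2M/(2b^2),\tag{11}$$
where $M$ is the mean number of atoms of kind 2 with $t<2b$. Each such atom lies within $2b$ of an atom of kind 1 situated in $\Sigma$. The two gases are initially independent, so
$$M\le\tfrac{32\pi}{3}\,b^3\sigma\int_\Sigma\rho.\tag{12}$$
The three densities are now $\rho$, $\sigma-\rho_3$ and $\rho_3$, with $\int\rho_3\le M$.

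*Second step.* Rotate the internal states $|1\rangle,|2\rangle$ of every atom through the angle $\theta(x)$, where $x$ is its position. In the rotated one-body Hamiltonian, the terms that mix the two kinds have zero expectation, because the state commutes with the number of atoms of kind 1. Thus the kinetic energy increases by at most $\int|\nabla\theta|^2(\rho+\sigma)$. At each point a fraction $\sin^2\theta$ of the two densities is exchanged.

The one-body potentials of the three kinds are $-u$, $-\nu$ and $\kappa$. Over both steps their contribution to $\langle\mathcal K\rangle$ changes by
$$\int\sin^2\theta\,(\nu-u)(\sigma-\rho)+\int\rho_3\big[\kappa+\nu-(\nu-u)\sin^2\theta\big].\tag{13}$$
The second integral is at most $(\kappa+\nu_++d)M$.

The rotation does not increase the interaction energy. To see this, fix all positions and take two atoms at distance at most $b$. Their interaction is $vP$, where $P$ projects on the internal states 11 and 22. There are two cases.

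- If $\theta=0$ at both atoms, or $\theta=\pi/2$ at both, the rotation commutes with $P$.
- Otherwise the segment between the atoms meets $S$, so both are within $b$ of $S$. The first step has then removed the components 12 and 21. Hence $\langle P\rangle$ equals the probability that neither atom is of kind 3. The rotation preserves this probability, and $\langle P\rangle$ can never exceed it.

This holds at each configuration, so a hard-core condition is also preserved.

Now choose $e^{-\beta\kappa}=\min\{1,\lambda^3b^3\sigma^2\}$. Then $G_3\ge-\zeta(5/2)Tb^3\sigma^2|\Sigma|$. Also $\kappa b^3\sigma\le T(b/\lambda)^{3/2}$, because $\ln x\le\sqrt x$. Replacing $\sin^2\theta$ by the indicator of $\Omega$ in the first integral of (13) costs at most $d\int_\Sigma(\rho+\sigma)$. We insert these estimates in (9), let $L\to\infty$ along a sequence that realizes $\sigma(\nu)$, and use (7). The outcome is the following.

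**Comparison inequality.** *At any density and temperature, condition (7) implies*
$$\int_\Omega(\nu-u)\big[\rho-\sigma(\nu)\big]\le Cq^2\int_\Sigma\big[\rho+\sigma(\nu)\big],\tag{14}$$
*where $C$ is a pure number.*

To use (14) we need a rough local bound on $\rho$. Suppose that $u\le u_*$, with $u_*\ge0$, on a ball of radius $b_0/2$ about $x_0$. Omit kind 2, and confine kind 3 to this ball with $\kappa=0$. Rotate kind 1 into kind 3 through the angle $\theta=[1-2|x-x_0|/b_0]_+^2$. Then $|\nabla\theta|^2\le C\sin\theta$.

Each pair in the ball loses an interaction energy of at least
$$v_0(1-\cos^2\theta_i\cos^2\theta_j)\ge v_0\sin\theta_i\sin\theta_j .$$
With $Y=\sum_i\sin\theta(x_i)$, Eqs. (8) and (9) give
$$\tfrac12v_0\langle Y^2-Y\rangle\le(C+u_*)\langle Y\rangle+CT^{5/2}.\tag{15}$$
Since $\langle Y^2\rangle\ge\langle Y\rangle^2$, this bounds the mean number of atoms within $b_0/4$ of $x_0$. The bound depends only on $v$, $u_*$ and an upper bound for $T$.

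Suppose now that $|u-\nu|\le w\le T$ on $B_{2R}$, with $R\ge10b$. Apply (14) to $B_R$ at the chemical potentials $\nu\pm\delta$, where $0<\delta\le T$, taking for $q\ge1/b$ a sufficiently large constant. By (15) the right side is at most $CR^2$. Therefore
$$\sigma(\nu-\delta)-C\,\frac{w+R^{-1}}{\delta}\le\bar\rho\le\sigma(\nu+\delta)+C\,\frac{w+R^{-1}}{\delta},\tag{16}$$
where $C$ depends on $v$, $T$ and $\nu$. Thus the LDA with the exact equation of state holds as $w\to0$ and $R\to\infty$, at every $\nu$ where $\sigma$ is continuous. For a dilute gas we must follow the constants more closely.

## 3. Equation of state of the dilute gas

From here on $v$ either belongs to $L^3(\mathbb R^3)$ or is the hard-sphere interaction, for which $b=a$. We quote two theorems. Both hold for small $\rho a^3$, uniformly when $\beta\rho^{2/3}$ is bounded below by a positive constant.

- For any $v\ge0$ of finite range, $f\ge f_1-Ca\rho^2(\rho a^3)^\alpha$ with some $\alpha>0$ [10].
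- If in addition $v\in L^3$, then $f\le f_1+Ca\rho^2(\rho a^3)^{1/7}$ [11].

For $v\in L^3$ they give
$$|f(\rho)-f_1(\rho)|\le g\rho^2\,\eta(\rho a^3)^2\qquad(\rho\ge\rho_0/4,\ \ \rho a^3\le c),\tag{17}$$
with $\eta(t)=Ct^\gamma$, where $C\ge1$ and $0<\gamma\le1/12$.

It remains to treat lower densities and hard spheres. A variant of the first step above handles both. In the periodic box, start from the Gibbs state of another interaction $\tilde v\ge0$, at $\nu\le b^{-2}$. Let kind 3 occupy the whole box, with $\kappa=b^{-2}$. Apply (10) with
$$\varphi=\tfrac\pi2\min\{1,[1-(t-b)/h]_+\},$$
where $0<h\le b$ and $t$ is now the distance to the nearest other atom.

No two atoms of kind 2 then remain within distance $b$, so the new state has no interaction energy for $v$. Each pair initially closer than $b+h$ costs at most $\pi^2/h^2$ in kinetic energy and $4/b^2$ in one-body potential energy. Let $\Pi$ be the initial number of such pairs and $\tilde W$ the initial interaction energy, both per volume. The variational principle gives
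$$p(\nu)\ge\tilde p(\nu)-\limsup_{L\to\infty}\big(14h^{-2}\Pi-\tilde W\big)-CT\lambda^{-3}e^{-\beta/b^2}.\tag{18}$$
The last term is at most $Cg\rho_0^2(\rho_0a^3)^{1/3}$ in magnitude.

First take $\tilde v=0$, $h=b$ and $\nu<0$. By Wick's theorem the ideal pair density is at most $2\sigma_{\rm id}^2$. Since also $v\ge0$, we obtain for $\rho_0a^3\le c$
$$0\le p_{\rm id}(\nu)-p(\nu)\le Cg\rho_0^2\qquad(\nu\le0).\tag{19}$$

Next, for hard spheres, take $\tilde v=14h^{-2}$ for $r<a+h$ and zero beyond. The bracket in (18) vanishes. The theorem of [11] applies to $\tilde v$, whose scattering length is at most $a+h$.

Let $\rho\ge\rho_0/4$ and let $\rho a^3$ be small, depending on $h$. The concave function $\nu\rho-p(\nu)$ is at least $-CT\rho$ at $\nu=0$. At $\nu=a^{-2}$ it is at most $-\rho/(2a^2)$, by (18) and $\tilde p(\nu)\ge2\nu\rho-\tilde f(2\rho)$. Since $Ta^2$ is small, its maximum $f(\rho)$ is attained at some $\nu\le a^{-2}$, where (18) holds. Hence
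$$f(\rho)\le\tilde f(\rho)+Cg\rho^2(\rho a^3)^{1/3}\le f_1(\rho)+8\pi h\rho^2+C_h\,g\rho^2(\rho a^3)^{1/7}.$$
As $h$ is arbitrary, (17) holds for hard spheres with some function $\eta(t)$ that tends to zero with $t$. We may take it increasing, concave and at least $t^{1/12}$.

We now pass from the free energy to the density. Write $n=n(\nu)$, and suppose first that $n\ge\rho_0/2$. On $[n/2,2n]$ the error in (17) is at most $16gn^2\eta^2$, where $\eta=\eta(na^3)$. Since $f_1''\ge g$, the convex function $f(\rho)-\nu\rho$ is larger at $n(1\pm9\eta)$ than at $n$. Thus $|\sigma-n|\le9n\eta$.

If $n<\rho_0/2$, then $\nu\le-cT$. For chemical potentials below $-cT/2$ we have $p_{\rm id}''\le C\beta\rho_0$. Convexity of $p$ and (19), used with the increment $(g\rho_0T)^{1/2}$, give $|\sigma-\sigma_{\rm id}|\le C\rho_0(\beta g\rho_0)^{1/2}$. By (4), $|n-\sigma_{\rm id}|\le C\beta g\rho_0^2$. Finally $\beta g\rho_0=C(\rho_0a^3)^{1/3}$.

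In both cases, then,
$$|\sigma(\nu)-n(\nu)|\le C\rho_1\,\eta(\rho_1a^3)\qquad\text{if }\ \max\{\rho_0,n(\nu)\}\le\rho_1\le c/a^3.\tag{20}$$

## 4. Validity of the LDA for a > 0

Fix $\nu$ and a reference density $\rho_1\ge\max\{\rho_0,n(\nu)\}$. Put
$$E=g\rho_1+|\nu|,\qquad \ell=E^{-1/2}+b,\qquad \Lambda=\ln(3+\xi/\ell).\tag{21}$$
In a dilute gas $\Lambda\ell\le C\xi$. Suppose that $|u-\nu|\le w$ on $B_{2R}$, and that
$$\Delta=\eta(\rho_1a^3)+\Big(\frac wE+\frac{\Lambda\ell}{R}\Big)^{1/2}\tag{22}$$
is sufficiently small.

We first show that the density near $B_R$, averaged on the scale $\ell$, is at most $C\rho_1$. On $B_{2R}$ both $u$ and $T$ are below $b^{-2}$. So (15) bounds the mean density by $Cb^{-3}$ in any ball of radius at least $b$ whose double lies in $B_{2R}$. We improve this bound step by step, moving inward and increasing the radius.

Let $A\ge5$ be a large number, to be fixed below. For $j\ge1$ define
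$$r_j=\min\{2^{j-1}A^2b,\ A^2\ell\},\qquad \delta_j=\max\{E/2,\ A^2/r_j^2\},\qquad \sigma_j=\sigma(\nu+\delta_j).$$
If $\delta_j=E/2$, then (6) and (20) give $\sigma_j\le C\rho_1$. Otherwise
$$n(\nu+\delta_j)\le\rho_1+\delta_j/g\le3\delta_j/g\le A^{-2}a^{-3},$$
and (20) applies again. In either case
$$\sigma_j\le C\delta_j/g,\qquad b^3\sigma_j\le C,\qquad b^2(\nu+\delta_j)_+\le C.$$
Moreover $T(b/\lambda)^{3/2}\le Cg\rho_0$ and $w\le\delta_j/2$. Thus (7) holds at the chemical potential $\nu+\delta_j$, with $d=3\delta_j/2$ and $q^2=C\delta_j$, where $C\ge1$ is independent of $A$. The half-width of $\Sigma$ is then at most $5r_j/A$.

Let $m_j$ be the supremum of the mean density over balls of radius $r_j$ whose centers lie within $2R-3(r_1+\dots+r_j)$ of the center of $B_R$. Apply (14) to a ball of radius $z$ about one of these centers, and average over $z\in[r_j,2r_j]$.

The weight $\nu+\delta_j-u$ lies between $\delta_j/2$ and $3\delta_j/2$. A given point belongs to $\Sigma$ for a fraction at most $10/A$ of the values of $z$. All the layers lie in the ball of radius $3r_j$, which is covered by a bounded number of the balls that define $m_{j-1}$. Dividing by $\delta_jr_j^3$, we find for $j\ge2$
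$$m_j\le C\sigma_j+(C/A)\,m_{j-1}\le C\sigma_j+\tfrac18m_{j-1},\tag{23}$$
where $A$ has now been fixed large enough.

We have $m_1\le Cb^{-3}\le C\delta_1/g$ and $\delta_{j-1}\le4\delta_j$. Induction gives $m_j\le C\delta_j/g$ for all $j$. When $r_j$ reaches $A^2\ell$ we have $\delta_j=E/2$, and so
$$m_j\le C\min\{E/g,\ b^{-3}\}\le C\rho_1(\xi/\ell)^2.$$
From then on $\sigma_j\le C\rho_1$, and $\lceil\Lambda\rceil$ further steps of (23) bring $m_j$ below $C\rho_1$. The total distance moved inward is at most $C\Lambda\ell\le R/2$.

Thus every ball of radius $A^2\ell$ centered in $B_{3R/2}$ has mean density at most $C\rho_1$. It follows that $\bar\rho\le C\rho_1$, and that a layer of width $C\ell$ about $\partial B_R$ holds on average at most $C\rho_1R^2\ell$ atoms.

Finally, apply (14) to $B_R$ itself at the chemical potentials $\nu\pm\delta$, with
$$\delta=E\,(w/E+\ell/R)^{1/2},\qquad q^2=CE.$$
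Condition (7) is verified as before. The result is
$$\pm\,\delta\,\big[\bar\rho-\sigma(\nu\pm\delta)\big]\le C\rho_1(w+E\ell/R)=C\rho_1\delta^2/E.$$
By (6) and (20), $\sigma(\nu\pm\delta)$ differs from $n(\nu)$ by at most $C\rho_1\Delta$. We have proved our main result.

**Theorem.** *Let $\rho_1\ge\max\{\rho_0,n(\nu)\}$, and let $|\mu-V-\nu|\le w$ on $B_{2R}$. If the number $\Delta$ of (22) is at most $c$, then*
$$|\bar\rho-n(\nu)|\le C\rho_1\Delta.\tag{24}$$
*The constants depend only on $v$. They are independent of the temperature, the number of atoms, and the potential outside $B_{2R}$.*

In the condensed region take $\nu=u(x)$, where $x$ is the center of the cell, and $\rho_1=n(\nu)$. Then (24) becomes
$$V(x)+g\bar\rho(x)=\mu-g\rho_0+O(g\rho_1\Delta).\tag{25}$$
This is the relation (5) of Chou, Yang and Yu, with an error bound.

For the harmonic trap take $\rho_1=\max\{\rho_0,n(\mu)\}$ and $\nu=u(x)$, with $x$ arbitrary. Then $V(x)=\mu-\nu\le2E$, and we may take $w=2\omega R\sqrt{V(x)}+\omega^2R^2$. Since $\omega/\sqrt E\le2\xi/L_2^2$, the theorem gives
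$$\sup_x\big|\bar\rho(x)-n(\mu-V(x))\big|\le C\rho_1\Big[\eta(\rho_1a^3)+\Big(\frac\xi R+\frac{R\xi}{L_2^2}\Big)^{1/2}\Big]\tag{26}$$
whenever the bracket is small. For $R=L_2$ its second term is of order $(\omega/g\rho_1)^{1/4}$.

Thus the profile converges uniformly, relative to $\rho_1$, whenever $\rho_1a^3\to0$ and $\omega/g\rho_1\to0$. No relation between these two limits is required.

## 5. The condensate part of the density

In [1] the excess $\rho_s=n-\rho_0$ is interpreted as condensate. We now show that it is coherent over distances small compared with $\xi$, and that the remainder is a saturated ideal gas.

Keep the hypotheses of the theorem, with $\rho_1=n(\nu)\ge\rho_0$. Then $\nu$ and $E$ are of order $g\rho_1$, and $\ell$ is of order $\xi$. For a vector $s$ with $0<|s|\le\xi$, let $\bar D(s)$ be the average of ${\rm Re}\,D(x,x+s)$ over $B_R$. Its counterpart for the saturated ideal gas is
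$$D_0(s)=\lambda^{-3}\sum_{j\ge1}j^{-3/2}e^{-\pi s^2/(j\lambda^2)}.$$

Add to the kinetic energy $k^2$ of the uniform gas a term $\tau F(k)$, where
$$F(k)=\frac{1-\cos k\cdot s}{s^2},\qquad|\tau|\le\tau_0=\min\Big\{\frac12,\ \Big(\frac{g\rho_1^2|s|^3}{T}\Big)^{1/2}\Big\}.$$
Let $P(\tau)$ be the pressure of the ideal gas with this dispersion at zero chemical potential. Then $-P'(0)=F_0:=[\rho_0-D_0(s)]/s^2$. Since $0\le F\le\min\{k^2/2,\,2/s^2\}$, we have for $|\tau|\le1$
$$P''(\tau)\le CT\int F^2k^{-4}\,d^3k\le CT/|s|^3.$$

Drop half the interaction from the uniform Hamiltonian at $(\nu',\tau)$. What remains is the mean of the interacting Hamiltonian at $(2\nu',0)$ and the ideal one at $(0,2\tau)$. To make the latter trace finite, we transfer a small chemical potential from it to the former and remove this after $L\to\infty$. Convexity of the logarithm of the partition function gives, for $\nu\le\nu'\le\nu+g\rho_1$,
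$$\limsup_{L\to\infty}p_L(\nu',\tau)\le\tfrac12p(2\nu')+\tfrac12P(2\tau)\le P(0)-\tau F_0+Cg\rho_1^2.\tag{27}$$
Here we used $p(2\nu')\le P(0)+2\nu'\sigma(2\nu')$ and (20). In the other direction, (17) gives $p(\nu)\ge\nu\rho_1-f(\rho_1)\ge P(0)-Cg\rho_1^2$.

For large $L$, the convex function $p_L(\nu',\tau)-P(0)+\tau F_0$ is therefore at most $Cg\rho_1^2$ on the rectangle considered, and at least $-Cg\rho_1^2$ at $(\nu,0)$. By convexity a lower bound of the same form holds on the whole edge $\nu'=\nu$. Taking difference quotients at $(\nu,\pm\tau_0/2)$, we find that the density $\sigma$ of the modified gas, and its mean $\Phi$ of $F$ per volume, obey
$$\sigma\le C\rho_1,\qquad|\Phi-F_0|\le Cg\rho_1^2/\tau_0.\tag{28}$$

Now repeat the exchange of Sec. 2 with this gas as kind 2, taking $\Omega=B_R$ and $q^2=CE$. By the density bounds of Sec. 4, the terms already estimated contribute at most $C\rho_1(w+E\ell/R)\le Cg\rho_1^2$ per volume of $B_R$. The new term in $\langle\mathcal K\rangle$ is
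$$\tau s^{-2}\int\big[D_2(x,x)-{\rm Re}\,D_2(x,x+s)\big]\,dx,$$
where $D_2$ is the density matrix of kind 2.

The first step of the exchange does not depend on the position of any atom outside $\Sigma$. So if $x$ is farther than $|s|$ from $\Sigma$, the integrand is unchanged outside $B_R$, and inside $B_R$ it becomes that of the trapped gas. For the remaining $x$ we use $2|D_2(x,y)|\le D_2(x,x)+D_2(y,y)$ and the layer bound of Sec. 4. Thus (9) gives
$$0\le\tau\big[s^{-2}(\bar\rho-\bar D(s))-\Phi\big]+C|\tau|s^{-2}\rho_1\xi/R+Cg\rho_1^2 .$$
Using both signs of $\tau$, together with (28),
$$|\bar\rho-\bar D(s)-s^2F_0|\le C\rho_1\big[\xi/R+s^2/\xi^2+(gT|s|)^{1/2}\big].$$
Since $gT\xi\le C(\rho_1a^3)^{1/6}$, the last term in the bracket is at most $C\eta(\rho_1a^3)$. With (24) we conclude:

*In the condensed region, for $|s|\le\xi$,*
$$\big|\bar D(s)-\rho_s-D_0(s)\big|\le C\rho_1\big(\Delta+s^2/\xi^2\big).\tag{29}$$

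For $\lambda\ll|s|\ll\xi$ the density matrix therefore has a plateau of height $\rho_s$.

## 6. Remarks

(a) The scales in (24) and (26) cannot be lowered. Take $\mu>0$ and $R=\mu^{-1/2}$, with $V=0$ on $B_{2R}$ and very large outside. The lowest one-particle level is near $(\pi/2R)^2>\mu$. As $T\to0$ the trap empties, although $n(\mu)\to\mu/g$ and $\xi\to R$. Likewise a harmonic trap with $\mu=\omega$ empties as $T\to0$, while $g\rho_1\to\omega$. We do not claim that the exponents in the errors are optimal.

(b) Suppose that $\rho_s$ and $\rho_0$ are comparable at the center of a harmonic trap. Then (26) requires only $\varepsilon\ll a/\lambda\ll1$, where $\varepsilon=\beta\omega$. In the LDA the condensate then holds a fraction of order $(a/\lambda)^{3/2}$ of the atoms. An estimate with an error $o(N)$, such as that of [7], could not detect it. This is why a local estimate is needed.

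(c) Several ingredients have precedents. Testing equilibrium by local modifications is the idea of local thermodynamic stability [12]. The small cost of a slowly varying rotation underlies the Mermin–Wagner theorem [13], and a rotation into an empty copy of the system is the localization in Fock space of [14]. The nearest-neighbor distance in (10) is borrowed from Dyson's trial function [15]. The bound obtained from (23) is analogous to the Keller–Osserman bound for nonlinear elliptic equations [16]. To our knowledge the two-step exchange, the inequality (14), and the local results (24) and (29) are new.

(d) The results concern cell averages in the grand canonical ensemble, with errors measured against $\rho_1$. They give neither pointwise densities nor the behavior of $d\rho/dr$ at the edge of the condensate. The correction of relative order $a/\lambda$ in the gaseous phase is smaller than our error. The function $\eta$ is a power for $v\in L^3$, but for hard spheres we have shown only that it tends to zero. Finally, (29) does not assert coherence across the whole cloud. A proof of condensation in the uniform dilute hard-sphere gas at a small positive temperature has recently been announced [17]. Our argument does not require condensation.
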